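\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bnu}{\bar\nu}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

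\title{Strategic Servers in Heavy Traffic:\\ A Short Proof of the Asymptotic Nash Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the game of Bayraktar, Budhiraja and Cohen, in which many
critically loaded servers control their own arrival and service rates and interact
through the empirical measure of the queue lengths. We give a short, self-contained
proof that the associated mean-field game (MFG) is solvable and that each solution
yields an asymptotic Nash equilibrium, whose cost converges to the MFG value. The
proof rests on one approximate It\^o formula for the scaled queues. It uses no weak
convergence of processes, no relaxed controls and no parabolic regularity theory.
It also allows the drift to depend on the empirical measure, which the original
equilibrium theorem excludes.

\medskip
\noindent{\bf AMS Classification:} 60K25, 91A16, 93E20, 60H30.

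\medskip
\noindent{\bf Keywords:} Heavy traffic, strategic servers, mean-field games,
reflected diffusions, mild solutions.
\end{abstract}

\section{Introduction}

Rate control of a heavily loaded queue is usually studied through a controlled
reflected diffusion. If there are $n$ queues, each run by a server with its own
objective, one obtains an $n$-player game, whose equilibria are hard to compute
for large $n$. Bayraktar, Budhiraja and Cohen \cite{BBC} studied a symmetric game
of this kind in which the number of servers and the heavy traffic parameter grow
together, at arbitrary relative speeds. They proved that the limiting MFG has a
solution, which is unique under a monotonicity condition. Their main theorem
states that the optimal feedback of the MFG, used by every server, is an
asymptotic Nash equilibrium of the queueing game. The goal of this work is a
simpler proof of both results.

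Mean-field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and
Caines \cite{HMC}. A numerical scheme for the MFG of \cite{BBC} is given in
\cite{BBC2}. Games with reflection have since been treated through the master
equation \cite{Ric} and through relaxed controls and compactness \cite{BWY,LM}.
In these three works the states are already diffusions, so the heavy traffic limit
does not arise. We know of no proof of the queueing theorem other than the original.

We next compare the two proofs. In \cite{BBC} the Hamilton--Jacobi--Bellman (HJB)
equation is solved by the H\"older theory of quasilinear parabolic equations, and
continuity of the fixed point map comes from an $L^2$ stability estimate and a
relative entropy bound. The passage to the limit uses tightness, a de Finetti type
theorem for random measures, martingale identification of limit points, and a
relaxed control problem for the deviating player. Here we take no limit of
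processes. We show instead that a mild solution of the heat equation with Neumann
data satisfies It\^o's formula along every scaled queue, with an error that is
small uniformly in the control (Lemma \ref{lem:ito}). Applied to a linear backward
equation and averaged over the servers, this formula gives a Gronwall inequality
for the empirical measure. Applied to the value function, it writes the cost of
any player as the MFG value plus a nonnegative term, which vanishes under the
feedback. Little regularity is needed because, in one space dimension, averaging a
mild solution in time alone makes it classical.

The ingredients have precedents. Inserting an HJB solution into the prelimit
dynamics is the method of \cite{AMR,AG,BGH} for problems with one controller, and
these are the works closest to ours in technique. Mild HJB solutions are used for
MFGs in \cite{KLY,FGS}, and comparison of generators is used for propagation of
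chaos in \cite{KLY,MMW}. Heat potentials \cite{Can} and Steklov time averages are
classical. As in \cite{BBC,CL}, our existence proof combines Girsanov's theorem
with a fixed point theorem. The uniqueness proof is the monotonicity argument of
\cite{LL}, written in terms of costs.

To summarize, we
\begin{itemize}\itemsep0em
\item prove the existence and uniqueness theorem of \cite[Section 3]{BBC} under
its original hypotheses (Theorem \ref{thm:mfg});
\item prove the equilibrium theorem of \cite[Section 4]{BBC}, without the
hypothesis that the drift is free of the mean-field term (Theorem \ref{thm:nash}).
\end{itemize}
No result of \cite{BBC} is used. Its auxiliary limit theorem on path space is not
needed and is not reproved. Beyond textbook analysis and stochastic calculus, we
rely only on Schauder's theorem and on the well-posedness of the Skorohod problem
on an interval.

Section \ref{sec:model} describes the queueing game. Section \ref{sec:mfg} proves
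the It\^o formula and solves the MFG. Section \ref{sec:nash} proves the asymptotic
Nash property.

\subsection{Notation}
Fix $T,L>0$ and let $I=[0,L]$. We write $\|\cdot\|$ for the supremum norm,
$\Lip(\ph)$ for the Lipschitz constant, $\|\xi\|_2=(\E\xi^2)^{1/2}$, and
$|Z|_t=\sup_{s\le t}|Z_s|$. The space derivative is $D$. Let $\calP$ be the set of
probability measures on $I$, and put $\eta(\ph)=\int\ph\,d\eta$. The set $\calL$ of
$1$-Lipschitz functions on $I$ that vanish at $0$ is compact in the supremum norm.
We give $\calP$ the metric
\[
W_1(\eta,\eta')=\sup_{\ph\in\calL}(\eta-\eta')(\ph),
\]
which makes it compact and equals the $L^1(I)$ distance between distribution
functions. Let $\calM=\calC([0,T]:\calP)$, with the uniform metric. Constants $C$
may change from line to line, but never depend on $n$, the player or the control.
A quantity is $o(1)$ if it is bounded by a deterministic sequence that tends to
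$0$ as $n\to\infty$ and does not depend on time, the player or the control.

\section{The $n$-server game}\label{sec:model}

\subsection{Scaled dynamics}
Fix a compact set $U\subset\R$, a constant $\hat\la>0$ and a sequence
$e_n\to\infty$. Put $\eps_n=e_n^{-1/2}$ and $\sigma=(2\hat\la)^{1/2}$. The $n$-th
system has $n$ queues, each with room for an integer number $L/\eps_n$ of jobs.
Let $X^{n,i}_t\in I$ be $\eps_n$ times the length of queue $i$, and let
$\nu^n_t=\frac1n\sum_i\delta_{X^{n,i}_t}$. If server $i$ applies the control
$\al^{n,i}_t\in U$, its arrival and service rates are
\begin{align*}
\la^{n,i}_t&=\hat\la e_n+\sqrt{e_n}\,\big[\la(t,\nu^n_t,X^{n,i}_t,\al^{n,i}_t)+o(1)\big],\\
\mu^{n,i}_t&=\hat\la e_n+\sqrt{e_n}\,\big[\mu(t,\nu^n_t,X^{n,i}_t,\al^{n,i}_t)+o(1)\big].
\end{align*}
Here $\la$ and $\mu$ are bounded and measurable, and the remainders are measurable
functions of the same four arguments. We set $b=\la-\mu$ and take $n$ large enough
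for the rates to be positive.

Let $A^{n,i}$ and $S^{n,i}$ count accepted arrivals and service completions, so
that $X^{n,i}=X^{n,i}_0+\eps_n(A^{n,i}-S^{n,i})$. A control
$\al^n=(\al^{n,1},\dots,\al^{n,n})$ is {\it admissible} if, for some filtration, it
is progressively measurable, the states and counting processes are adapted, and
the $2n$ processes
\[
\tilde A^{n,i}_t=\eps_n\Big(A^{n,i}_t-\int_0^t1_{\{X^{n,i}_s<L\}}\la^{n,i}_s\,ds\Big),\qquad
\tilde S^{n,i}_t=\eps_n\Big(S^{n,i}_t-\int_0^t1_{\{X^{n,i}_s>0\}}\mu^{n,i}_s\,ds\Big)
\]
are pairwise orthogonal martingales. Their predictable quadratic variations have
densities at most $C$. Orthogonality implies that no two of them jump together.
This class contains the admissible controls of \cite{BBC}, where the counting
processes are realized as time-changed Poisson processes.

Dropping the superscripts, define the scaled idleness and rejection processes
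\[
Y_t=\eps_n\int_0^t1_{\{X_s=0\}}\mu^{n,i}_s\,ds,\qquad
R_t=\eps_n\int_0^t1_{\{X_s=L\}}\la^{n,i}_s\,ds.
\]
With $M=\tilde A-\tilde S$ and $\beta=\eps_n(\la^{n,i}-\mu^{n,i})$, we have
\begin{equation}\label{eq:dyn}
X_t=X_0+\int_0^t\beta_s\,ds+M_t+Y_t-R_t,
\end{equation}
where
\begin{equation}\label{eq:beta}
\beta_t=b(t,\nu^n_t,X_t,\al_t)+o(1).
\end{equation}
The quadratic variation of $X$ is $[X]=\eps_n^2(A+S)$. Hence
\begin{equation}\label{eq:qv}
d[X]_t=(\sigma^2+o(1))\,dt+\eps_n\,d(\tilde A+\tilde S)_t-\eps_n\,d(Y+R)_t.
\end{equation}

\subsection{Costs and equilibria}
We are given a running cost $f$ on $[0,T]\times\calP\times I\times U$, a terminal
cost $g$ on $\calP\times I$, and idleness and rejection costs $y,r$ on
$[0,T]\times\calP$. For a flow $m=(m_t)$ of measures, a control $\al$ and
$Z=(X,Y,R)$, let
\[
\calJ_m(\al,Z)=\int_0^Tf(t,m_t,X_t,\al_t)\,dt+g(m_T,X_T)
+\int_0^Ty(t,m_t)\,dY_t+\int_0^Tr(t,m_t)\,dR_t.
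\]
The cost of player $j$ is $J^{n,j}(\al^n)=\E\,\calJ_{\nu^n}(\al^{n,j},Z^{n,j})$.

\begin{definition}
A sequence of admissible controls $\tilde\al^n$ is an {\it asymptotic Nash
equilibrium} if
$\limsup_nJ^{n,i}(\tilde\al^n)\le\liminf_nJ^{n,i}(\tilde\al^n_{-i})$
for every $i$ and every sequence of admissible controls $\tilde\al^n_{-i}$ obtained
from $\tilde\al^n$ by changing the strategy of player $i$.
\end{definition}

\section{The MFG}\label{sec:mfg}

\subsection{Formulation}
Let $m\in\calM$ and $x\in I$. An {\it admissible pair} $(\al,Z)$ is defined on some
filtered probability space with a Brownian motion $B$. It consists of a
progressively measurable $U$-valued process $\al$ and a continuous adapted process
$Z=(X,Y,R)$ that satisfies \eqref{eq:dyn} with
\[
X_0=x,\qquad \beta_t=b(t,m_t,X_t,\al_t),\qquad M=\sigma B.
\]
Here $X$ takes values in $I$, and $Y,R$ are nondecreasing, start at $0$, and grow
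only when $X=0$ and $X=L$, respectively. Let $V_m(0,x)$ be the infimum of
$J_m(\al,Z)=\E\,\calJ_m(\al,Z)$ over all admissible pairs. The value $V_m(t,x)$ is
defined in the same way on the time interval $[t,T]$. When a law $\nu$ on
$\calC([0,T]:I)$ appears in place of $m$, it stands for its flow of marginals.

\begin{definition}
A law $\nu$ on $\calC([0,T]:I)$ {\it solves the MFG} with initial state $x_0$ if
some pair $(\al,Z)$ that is admissible for $\nu$ and $x_0$ satisfies
$J_\nu(\al,Z)=V_\nu(0,x_0)$ and $\PP\circ X^{-1}=\nu$.
\end{definition}

Put $h(t,\eta,x,a,p)=f(t,\eta,x,a)+b(t,\eta,x,a)p$ and
$H(t,\eta,x,p)=\min_{a\in U}h(t,\eta,x,a,p)$. The following is the basic
assumption of \cite{BBC}.

\begin{assumption}\label{as:basic}
(a) The functions $b,f,g,y,r$ are Lipschitz jointly in all their arguments.
(b) The minimum defining $H(t,\eta,x,p)$ is attained at a single point
$\hat\al(t,\eta,x,p)$.
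\end{assumption}

These five functions are then bounded, and $H$ is continuous and $\|b\|$-Lipschitz
in $p$. The map $\hat\al$ has a closed graph and takes values in a compact set, so
it is continuous.

The Skorohod problem on $I$ has a unique solution, which depends continuously and
nonanticipatively on the input path \cite{KLRS}. Girsanov's theorem
\cite[Section 5.3.B]{KS}, applied to the input, therefore gives the following
standard fact. If $c(t,x)$ is bounded and measurable, the reflected equation with
drift $c(t,X_t)$ has a weak solution, which is unique in law. The law of $X$ is
that of the reflection $X^0$ of $x+\sigma B$ under the measure with density
\begin{equation}\label{eq:gir}
\exp\Big(\frac1\sigma\int_0^Tc(t,X^0_t)\,dB_t-\frac1{2\sigma^2}\int_0^Tc(t,X^0_t)^2\,dt\Big).
\end{equation}

\subsection{Mild solutions and It\^o's formula}
Fix $\tau\in(0,T]$. We consider the problem
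\begin{equation}\label{eq:heat}
\partial_tv+\tfrac{\sigma^2}2D^2v+F=0,\qquad
Dv(t,0)=-k_0(t),\quad Dv(t,L)=k_L(t),
\end{equation}
with $v(\tau,\cdot)=\ph$. The data are a bounded continuous $F$ on
$[0,\tau)\times I$, a Lipschitz $\ph$ on $I$, and continuous $k_0,k_L$ on
$[0,\tau]$. Extend $F,k_0,k_L$ to $t\in[-1,0]$ by their values at $t=0$. Extend
$\ph$ and $F(t,\cdot)$ to even $2L$-periodic functions on $\R$. Let $G_s$ be the
centered Gaussian density with variance $\sigma^2s$, and let
$\theta_s(x)=\sigma^2\sum_{j\in\mathbb Z}G_s(x+2jL)$. The {\it mild solution} is
\[
v(t,x)=G_{\tau-t}*\ph(x)+\int_t^\tau\big[G_{s-t}*F(s,\cdot)(x)
+k_0(s)\theta_{s-t}(x)+k_L(s)\theta_{s-t}(L-x)\big]ds.
\]

\begin{lemma}\label{lem:heat}
The mild solution is continuous on $[-1,\tau]\times I$, and $Dv$ exists and is
continuous on $[-1,\tau)\times I$. The equation in \eqref{eq:heat} holds in the
sense of distributions in the interior, and the boundary conditions hold for every
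$t<\tau$. With $C=C(T,L,\sigma)$,
\begin{align}
\|Dv(t,\cdot)\|&\le\Lip(\ph)+C(\|k_0\|+\|k_L\|)
+C\int_t^\tau\frac{\|F(s,\cdot)\|}{\sqrt{s-t}}\,ds,\label{eq:grad}\\
\|v(t,\cdot)-\ph\|&\le C\big(\Lip(\ph)+\|k_0\|+\|k_L\|+\|F\|\big)\sqrt{\tau-t}.\label{eq:term}
\end{align}
If the data converge pointwise and boundedly, then $Dv$ converges pointwise on
$[0,\tau)\times I$.
\end{lemma}

\begin{proof}
Continuity of $v$ and \eqref{eq:term} follow from $\theta_s\le Cs^{-1/2}$ and
$\int|z|G_s(z)\,dz\le Cs^{1/2}$. The equation is Duhamel's formula, because
$\theta_s$ solves the heat equation and tends to $0$ in $(0,L)$, locally uniformly
with all derivatives, as $s\downarrow0$.

Since $\int|G_s'|\le Cs^{-1/2}$, the terms containing $\ph$ and $F$ have continuous
derivatives for $t<\tau$, bounded as in \eqref{eq:grad}. These terms are even about
$0$ and about $L$, so their derivatives vanish there.

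Consider the term containing $k_0$. The function $\theta_s-\sigma^2G_s$ is even,
and its derivative is bounded on $I$ uniformly in $0<s\le T+1$. For the remaining
part, use $\sigma^2G_s'(x)=-xG_s(x)/s$ and substitute $s=t+x^2z$. For $x>0$ this
gives
\[
D\int_t^\tau k_0(s)\sigma^2G_{s-t}(x)\,ds
=-\int_0^\infty k_0(t+x^2z)1_{\{t+x^2z<\tau\}}\frac{G_z(1)}z\,dz.
\]
Now $G_z(1)/z$ is a probability density, namely that of the time at which
$\sigma B$ first hits $1$. So the right side is bounded by $\|k_0\|$, is continuous
for $t<\tau$ and $x\ge0$, and equals $-k_0(t)$ at $x=0$. The whole $k_0$ term has
derivative $0$ at $x=L$, since $\theta_s$ is even about $L$. The $k_L$ term is its
mirror image. The last assertion follows from these formulas by dominated
convergence.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $\calH$ be continuous on $[0,\tau)\times I\times\R$ and $K$-Lipschitz in its
last variable. Suppose that $\|\calH(\cdot,\cdot,0)\|$, $\Lip(\ph)$, $\|k_0\|$ and
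$\|k_L\|$ are at most $K$. Then there is a unique mild solution $v$ whose source
satisfies $F(t,x)=\calH(t,x,Dv(t,x))$ on $[0,\tau)\times I$. On this set, with
$C=C(K,T,L,\sigma)$,
\begin{equation}\label{eq:bounds}
|Dv|\le C,\qquad |v(t,x)-\ph(x)|\le C\sqrt{\tau-t}.
\end{equation}
If $(\calH,\ph,k_0,k_L)$ converge pointwise within this class, with $K$ fixed, then
$Dv$ converges pointwise.
\end{lemma}

\begin{proof}
For $p$ bounded and continuous on $[0,\tau)\times I$, let $\Psi p$ be the space
derivative of the mild solution with source $\calH(t,x,p(t,x))$. By
\eqref{eq:grad}, applied to a difference, $\Psi$ has Lipschitz constant at most
\[
CK\int_0^\infty s^{-1/2}e^{-\kappa s}\,ds=CK\sqrt{\pi/\kappa}
\]
in the norm $\sup e^{\kappa t}|p(t,x)|$. Choose $\kappa$ so that this equals
$1/2$. Then $\Psi$ has a unique fixed point, whose norm is at most twice that of
$\Psi0$. Together with \eqref{eq:grad} and \eqref{eq:term}, this gives
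\eqref{eq:bounds}. The iterates $\Psi^l0$ approach the fixed point uniformly over
the class. When the data converge, each iterate converges pointwise, by Lemma
\ref{lem:heat} and induction on $l$. Hence so does the fixed point.
\end{proof}

The next lemma is the main tool. In it, $X$ is either a {\it diffusion}, that is,
the state of an admissible pair, or a {\it queue} $X^{n,i}$ under an admissible
control. In both cases \eqref{eq:dyn} holds with $|\beta|\le C$ and
$d\langle M\rangle_t\le C\,dt$. In particular, the values of the integrands below
at the single time $\tau$ are irrelevant.

\begin{lemma}\label{lem:ito}
We have $\|Y_T+R_T\|_2\le C$. Given a mild solution $v$, define $\calE_t$ for
$t\le\tau$ by
\begin{equation}\label{eq:ito}
\begin{split}
v(t,X_t)=v(0,X_0)&+\int_0^t\big[\beta_sDv(s,X_s)-F(s,X_s)\big]ds+\int_0^tDv(s,X_{s-})\,dM_s\\
&-\int_0^tk_0(s)\,dY_s-\int_0^tk_L(s)\,dR_s+\calE_t.
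\end{split}
\end{equation}
Then $\calE=0$ for a diffusion, and $\big\||\calE|_\tau\big\|_2=o(1)$ for a queue.
\end{lemma}

\begin{proof}
{\bf Boundary terms.} We have $\|[X]_T\|_2\le C$, by \eqref{eq:qv} in the case of a
queue. The function $q(x)=(x-L/2)^2/L$ satisfies $q'(0)=-1$ and $q'(L)=1$. It\^o's
formula for this quadratic reads
\[
Y_T+R_T=q(X_0)-q(X_T)+\int_0^Tq'(X_{s-})(\beta_s\,ds+dM_s)+[X]_T/L,
\]
and the right side is bounded in $L^2$.

\step{Classical solutions.} Suppose that $v\in\calC^{1,2}([0,\tau]\times I)$
satisfies \eqref{eq:heat} pointwise. For a diffusion, \eqref{eq:ito} with $\calE=0$
is It\^o's formula. For a queue, expand each jump of $v(s,X_s)$ to second order and
use \eqref{eq:dyn}. With $\omega$ a modulus of continuity of $D^2v$, this gives
\[
\Big|\calE_t-\frac12\int_0^tD^2v(s,X_{s-})\,\big(d[X]_s-\sigma^2ds\big)\Big|
\le\omega(\eps_n)[X]_T.
\]
By \eqref{eq:qv}, Doob's inequality and the first step,
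$\big\||\calE|_\tau\big\|_2=o(1)$.

\step{Mild solutions.} For $0<\delta<1$ and $0\le t\le\tau$, let
$v^\delta(t,x)=\delta^{-1}\int_{t-\delta}^tv(s,x)\,ds$. Define $F^\delta$,
$k_0^\delta$ and $k_L^\delta$ in the same way. The functions
\[
\partial_tv^\delta(t,x)=\delta^{-1}[v(t,x)-v(t-\delta,x)],\qquad
Dv^\delta=(Dv)^\delta,\qquad F^\delta
\]
are continuous on $[0,\tau]\times I$. Averaging the equation gives
$\frac{\sigma^2}2D^2v^\delta=-\partial_tv^\delta-F^\delta$ in the sense of
distributions, and the right side is continuous. Thus
$v^\delta\in\calC^{1,2}([0,\tau]\times I)$, and it solves \eqref{eq:heat} pointwise
with the averaged data. Let $\calE^\delta$ be its error in \eqref{eq:ito}.

As $\delta\to0$, the functions $v^\delta,k_0^\delta,k_L^\delta$ converge uniformly
to $v,k_0,k_L$. Also
\[
d_\delta(t)=\|(F^\delta-F)(t,\cdot)\|+\|(Dv^\delta-Dv)(t,\cdot)\|
\]
is uniformly bounded and tends to $0$ for each $t<\tau$. By Doob's inequality and
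the first step,
\[
\big\||\calE-\calE^\delta|_\tau\big\|_2\le C\big(\|v^\delta-v\|+\|k_0^\delta-k_0\|
+\|k_L^\delta-k_L\|+\|d_\delta\|_{L^2(0,\tau)}\big).
\]
This bound does not depend on $X$ and vanishes as $\delta\to0$. The second step,
applied to $v^\delta$ with $\delta$ fixed, now completes the proof.
\end{proof}

\subsection{Solving the control problem}
Suppose Assumption \ref{as:basic} holds, and let $m\in\calM$. Let $v_m$ be given by
Lemma \ref{lem:fix} with $\tau=T$ and
\[
\calH(t,x,p)=H(t,m_t,x,p),\quad \ph=g(m_T,\cdot),\quad
k_0(t)=y(t,m_t),\quad k_L(t)=r(t,m_t).
\]
The constant $K$ can be chosen independently of $m$. For $t<T$ define
\begin{align*}
\gamma_m(t,x)&=\hat\al(t,m_t,x,Dv_m(t,x)),\qquad c_m(t,x)=b(t,m_t,x,\gamma_m(t,x)),\\
\Delta_m(t,x,a)&=h(t,m_t,x,a,Dv_m(t,x))-H(t,m_t,x,Dv_m(t,x)).
\end{align*}
These functions are bounded and continuous. Moreover $\Delta_m\ge0$, with equality
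exactly when $a=\gamma_m(t,x)$. Take $v=v_m$ and $t=T$ in \eqref{eq:ito}, add the
running cost, and take expectations. For a diffusion or a queue with control
$\al$, we obtain
\begin{equation}\label{eq:ver}
\begin{split}
\E\,\calJ_m(\al,Z)=\E\Big[&v_m(0,X_0)+\int_0^T\Delta_m(t,X_t,\al_t)\,dt\\
&+\int_0^T\big[\beta_t-b(t,m_t,X_t,\al_t)\big]Dv_m(t,X_t)\,dt+\calE_T\Big].
\end{split}
\end{equation}

\begin{proposition}\label{prop:ver}
Under Assumption \ref{as:basic}, $V_m=v_m$. An admissible pair is optimal if and
only if $\al_t=\gamma_m(t,X_t)$ holds $dt\otimes d\PP$-a.e. For each initial state,
optimal pairs exist, and they all give $X$ the same law.
\end{proposition}

\begin{proof}
For a pair admissible for $m$, the last two terms in \eqref{eq:ver} vanish. Thus
$J_m(\al,Z)\ge v_m(0,x)$, with equality exactly when $\al_t=\gamma_m(t,X_t)$ a.e.
The equation with drift $c_m$ has a weak solution, unique in law, which gives the
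remaining claims at time $0$. Other initial times are handled by a time shift.
\end{proof}

\begin{remark}
Assumption \ref{as:basic} allows $g(\eta,x)=|x-L/2|$. So $V_m$ need not be
differentiable at $t=T$, and the H\"older regularity up to $T$ stated in
\cite[Section 3.2]{BBC} requires more of $g$. We use $DV_m$ only for $t<T$. The
value of a feedback at $t=T$ does not affect the dynamics or the cost.
\end{remark}

\subsection{Solving the MFG}
For uniqueness we use the same condition as \cite{BBC}.

\begin{assumption}\label{as:mono}
The functions $b,y,r$ do not depend on $\eta$, and
$f(t,\eta,x,a)=f_0(t,\eta,x)+f_1(t,x,a)$. For all $t,\eta,\eta'$,
\[
(\eta-\eta')\big(f_0(t,\eta,\cdot)-f_0(t,\eta',\cdot)\big)\ge0,\qquad
(\eta-\eta')\big(g(\eta,\cdot)-g(\eta',\cdot)\big)\ge0.
\]
\end{assumption}

\begin{theorem}\label{thm:mfg}
Let Assumption \ref{as:basic} hold. For every $x_0\in I$ the MFG has a solution.
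Under Assumption \ref{as:mono} the solution is unique.
\end{theorem}

\begin{proof}
Let $\Pi(m)$ be the law of the optimal state process started at $x_0$, and let
$\Phi(m)\in\calM$ be its flow of marginals. If $\Phi(m)=m$, then $\Pi(m)$ solves
the MFG. Schauder's theorem states that a continuous map of a nonempty compact
convex subset of a Banach space into itself has a fixed point. We apply it to $\Phi$.

\step{An invariant set.} Apply It\^o's formula to $(X_t-X_s)^2$ for $t\ge s$. The
reflection terms are nonpositive, so
\[
\E(X_t-X_s)^2\le C_0(t-s),\qquad C_0=2L\|b\|+\sigma^2.
\]
Hence $\Phi$ takes values in
$\calK=\{m\in\calM:W_1(m_t,m_s)^2\le C_0|t-s|\text{ for all }s,t\}$. If measures are
identified with their distribution functions, $\calK$ is a convex subset of
$\calC([0,T]:L^1(I))$. It is compact by the Arzel\`a--Ascoli theorem.

\step{Continuity.} Let $m^l\to m$ in $\calM$. By Lemma \ref{lem:fix},
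$Dv_{m^l}\to Dv_m$ pointwise on $[0,T)\times I$. So $c_{m^l}\to c_m$ pointwise and
boundedly, and the densities \eqref{eq:gir} converge in probability. They all have
mean one, so they converge in $L^1$ by Scheff\'e's lemma. Thus $\Pi(m^l)\to\Pi(m)$
in total variation, and $\Phi(m^l)\to\Phi(m)$. This proves existence.

\step{Uniqueness.} Let $\nu,\nu'$ be solutions, with optimal pairs $(\al,Z)$ and
$(\al',Z')$. Under Assumption \ref{as:mono} both pairs are admissible for both
flows, and
\begin{align*}
&\big[J_\nu(\al',Z')-J_\nu(\al,Z)\big]+\big[J_{\nu'}(\al,Z)-J_{\nu'}(\al',Z')\big]\\
&\quad=-\int_0^T(\nu_t-\nu'_t)\big(f_0(t,\nu_t,\cdot)-f_0(t,\nu'_t,\cdot)\big)\,dt
-(\nu_T-\nu'_T)\big(g(\nu_T,\cdot)-g(\nu'_T,\cdot)\big)\le0.
\end{align*}
Both brackets on the left are nonnegative, so both vanish. Then $(\al',Z')$ is
optimal for $\nu$, and Proposition \ref{prop:ver} gives $\nu'=\nu$.
\end{proof}

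\section{The asymptotic equilibrium}\label{sec:nash}

Fix any solution $\bnu$ of the MFG with initial state $x_0$. We say that player $i$
{\it follows the feedback} if, for $t<T$,
\[
\al^{n,i}_t=\gamma_{\bnu}(t,X^{n,i}_t)
=\hat\al\big(t,\bnu_t,X^{n,i}_t,DV_{\bnu}(t,X^{n,i}_t)\big).
\]
Let $\tilde\al^n$ be the control under which every player does so. It is
admissible, since it defines a finite state Markov jump process with bounded
rates. Let $\tilde\al^n_{-i}$ denote any admissible control under which every
player other than $i$ follows the feedback. Note that $\tilde\al^n$ is itself of
this form.

\begin{assumption}\label{as:init}
$\max_{i\le n}\E|X^{n,i}_0-x_0|\to0$ as $n\to\infty$.
\end{assumption}

In \cite{BBC} the initial states are exchangeable and each converges to $x_0$,
which implies Assumption \ref{as:init} by bounded convergence. We do not need the
further hypothesis made there that $b$ is independent of $\eta$.

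\begin{theorem}\label{thm:nash}
Let Assumptions \ref{as:basic} and \ref{as:init} hold. Then for all $i,j$ and every
sequence $\tilde\al^n_{-i}$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}J^{n,j}(\tilde\al^n)=V_{\bnu}(0,x_0)
\le\liminf_{n\to\infty}J^{n,j}(\tilde\al^n_{-i}).
\end{equation}
In particular, $\tilde\al^n$ is an asymptotic Nash equilibrium.
\end{theorem}

Section \ref{sec:emp} shows that $\nu^n$ stays close to $\bnu$. Section
\ref{sec:cost} then deduces both relations in \eqref{eq:main} from \eqref{eq:ver}.
Throughout, the system is run under a control $\tilde\al^n_{-i}$, and we put
$w^n_t=W_1(\nu^n_t,\bnu_t)$.

\subsection{The empirical measure}\label{sec:emp}

\begin{proposition}\label{prop:emp}
Under Assumptions \ref{as:basic} and \ref{as:init},
$\big\||w^n|_T\big\|_2=o(1)$.
\end{proposition}

\begin{proof}
Write $c=c_{\bnu}$. For $\tau\in(0,T]$ and $\ph\in\calL$, let $v=v^{\tau,\ph}$ be
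given by Lemma \ref{lem:fix} with $\calH(t,x,p)=c(t,x)p$ and $k_0=k_L=0$. Its source
is $F=c\,Dv$, and the constant in \eqref{eq:bounds} does not depend on $(\tau,\ph)$.

By Proposition \ref{prop:ver}, $\bnu$ is the law of the diffusion with drift $c$.
Taking expectations in \eqref{eq:ito} for this diffusion gives
$\bnu_t(v(t,\cdot))=v(0,x_0)$ for $t\le\tau$. Now write \eqref{eq:ito} for each
queue and average:
\begin{align*}
(\nu^n_t-\bnu_t)(v(t,\cdot))
&=\frac1n\sum_{j=1}^n\int_0^t\big[\beta^{n,j}_s-c(s,X^{n,j}_s)\big]Dv(s,X^{n,j}_s)\,ds\\
&\quad+\frac1n\sum_{j=1}^n\Big[v(0,X^{n,j}_0)-v(0,x_0)
+\int_0^tDv(s,X^{n,j}_{s-})\,dM^{n,j}_s+\calE^{n,j}_t\Big].
\end{align*}
For $j\ne i$, \eqref{eq:beta} and the Lipschitz property of $b$ give
$|\beta^{n,j}_s-c(s,X^{n,j}_s)|\le Cw^n_s+o(1)$. Player $i$ contributes at most
$C/n$ to the first line. In the second line, the initial terms are $o(1)$ in $L^2$
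by Assumption \ref{as:init}. The martingales $M^{n,j}$ are orthogonal, so by Doob's
inequality the supremum of the averaged stochastic integrals has $L^2$ norm at most
$C/\sqrt n$. The errors $\calE^{n,j}$ are controlled by Lemma \ref{lem:ito}.
Therefore
\begin{equation}\label{eq:dual}
\big|(\nu^n_t-\bnu_t)(v^{\tau,\ph}(t,\cdot))\big|\le C\int_0^tw^n_s\,ds+\xi^n(\tau,\ph),
\qquad t\le\tau,
\end{equation}
where $C$ does not depend on $(\tau,\ph)$, and $\|\xi^n(\tau,\ph)\|_2=o(1)$ for each
fixed $(\tau,\ph)$.

Fix $\delta>0$. By compactness there is a finite set $N\subset(0,T]\times\calL$ with
the following property. For every $(t,\psi)\in[0,T]\times\calL$, some
$(\tau,\ph)\in N$ satisfies $t\le\tau\le t+\delta^2$ and $\|\psi-\ph\|\le\delta$. By
\eqref{eq:bounds} we then have $\|\psi-v^{\tau,\ph}(t,\cdot)\|\le C\delta$. Using
\eqref{eq:dual} and taking the supremum over $\psi$, we get
\[
w^n_t\le C\int_0^tw^n_s\,ds+C\delta+\max_N\xi^n,\qquad t\in[0,T].
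\]
Gronwall's inequality, applied path by path, gives
$|w^n|_T\le C(\delta+\max_N\xi^n)$ with $C$ independent of $\delta$. Let
$n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The cost of a player}\label{sec:cost}

\begin{proof}[Proof of Theorem \ref{thm:nash}]
Fix any player $j$, and drop the superscripts $n,j$ from its state and control. By
Assumption \ref{as:basic}(a), the Cauchy--Schwarz inequality, Lemma \ref{lem:ito}
and Proposition \ref{prop:emp},
\[
\big|J^{n,j}(\tilde\al^n_{-i})-\E\,\calJ_{\bnu}(\al,Z)\big|
\le C\,\E\big[|w^n|_T(1+Y_T+R_T)\big]=o(1).
\]
Apply \eqref{eq:ver} with $m=\bnu$. By \eqref{eq:beta},
$|\beta_t-b(t,\bnu_t,X_t,\al_t)|\le Cw^n_t+o(1)$. Also $\E|\calE_T|=o(1)$, and
$\E\,v_{\bnu}(0,X_0)=V_{\bnu}(0,x_0)+o(1)$ by Assumption \ref{as:init}. Hence
\[
J^{n,j}(\tilde\al^n_{-i})=V_{\bnu}(0,x_0)
+\E\int_0^T\Delta_{\bnu}(t,X_t,\al_t)\,dt+o(1).
\]
The integrand is always nonnegative, which gives the inequality in
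\eqref{eq:main}. It is zero when player $j$ follows the feedback, which gives the
equality.
\end{proof}

\end{document}
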